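\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Speed and Fluctuation Theorems\\ for the Boundary Modified Contact Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the boundary modified contact process on $\Z$, the two extreme infected sites infect outwards at rate $\lambda_e$, and all other infections occur at rate $\lambda_i$. Heeszel proved a strong law of large numbers and a functional central limit theorem for the rightmost infected site when $\lambda_e>\lambda_i=\lambda_c$. We give a short proof of both, valid for all $\lambda_e>\lambda_i\ge\lambda_c$. The only property of the critical contact process that it uses is that its edge has speed zero. It needs neither the box crossing property nor the survival theorem of Andjel and Rolla, which it reproves along the way. When the box crossing property is added, the same argument also gives Heeszel's stretched exponential bounds.
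\end{abstract}

\section{Introduction}

In this paper we give a short proof of the limit theorems of Heeszel \cite{H} for the right edge of the boundary modified contact process. This process $\{\xi_t\}_{t\ge0}$ was introduced by Durrett and Schinazi in \cite{DS}. Its state is the set of infected sites of $\Z$. An infected site recovers at rate $1$ and infects each neighbor at rate $\lambda_i$, with two exceptions. The rightmost infected site $\cR(\xi_t)=\max\xi_t$ infects its right neighbor at rate $\lambda_e$, and the leftmost one infects its left neighbor at rate $\lambda_e$. Keeping only the first exception gives the right edge modified contact process $\{\eta_t\}_{t\ge0}$. The two processes coincide when started in
\[
\Sigma^\ominus=\{A\subset\Z \mid A\text{ is infinite and bounded above}\}.
\]

Let $\lambda_c$ be the critical rate of the standard contact process. We assume throughout that
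\[
\lambda_i\ge\lambda_c,\qquad \lambda_e=\lambda_i+\eps,\qquad \eps>0 .
\]
In this regime the process is not attractive. The case of most interest is $\lambda_i=\lambda_c$. There Andjel and Rolla \cite{AR} show that survival is possible, and leave open whether the edge has a speed. Terra \cite{T} shows that the process seen from its right edge has an invariant measure $\tilde\mu$ on $\Sigma^\ominus$. We write $\tilde\eta_t$ for the process started from $\tilde\mu$, so that $\cR(\tilde\eta_0)=0$.

Heeszel \cite{H} proves that the edge has a speed and Gaussian fluctuations. That proof combines \cite{AR} with the box crossing property of Duminil-Copin, Tassion and Teixeira \cite{DTT} to bound the extinction time. It then goes through a large deviation estimate under $\tilde\mu$, a central limit theorem for mixing sequences, and a separate lower bound on the variance.

In place of \cite{AR} and \cite{DTT} we will use one classical fact. The convergence below is from \cite{D} (see \cite[Theorem VI.2.19]{L}), and the value of the limit is from \cite{DG}.

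\begin{lemma}[Durrett, Griffeath]\label{zero}
Let $\rho_t$ be the rightmost infected site of the critical contact process started from $(-\infty,0]$. Then $\rho_t/t\to0$ almost surely and in $L^1$. In particular, for each fixed $K$, almost surely $\sup_{s\le Km}|\rho_s|=o(m)$ as $m\to\infty$.
\end{lemma}

\section{Main Results}

For $\lambda_i=\lambda_c$ the following are Theorems 1 and 2 of \cite{H}.

\begin{theorem}\label{lln}
For every $\eta_0\in\Sigma^\ominus$, almost surely $\cR(\eta_t)/t\to\alpha$, where $\alpha=\E\,\cR(\tilde\eta_1)$. Moreover $\alpha\ge\eps$.
\end{theorem}

\begin{theorem}\label{clt}
There is $\sigma\in(0,\infty)$ such that for every $\eta_0\in\Sigma^\ominus$, as $n\to\infty$,
\[
\left\{\frac{\cR(\eta_{nt})-\alpha nt}{\sqrt n}\right\}_{t\ge0}\Rightarrow\{\sigma B_t\}_{t\ge0}
\]
in the Skorokhod space $D[0,\infty)$, where $B$ is standard Brownian motion.
\end{theorem}

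Both theorems follow from Kuczek's break point method \cite{K} once we know that the process started from one site can survive and is unlikely to die late. In \cite{K}, and in recent work on another non-attractive model \cite{MSTV}, the necessary estimates come from supercritical percolation. No such comparison is available at $\lambda_i=\lambda_c$.

We take from \cite{H} the idea that an advancing edge runs into vertical paths of the critical process, which then keep it alive. Two steps are new. First, the extra infections prevent the edge from staying long in one place, whatever the configuration behind it (Lemma \ref{stall}). This replaces \cite{AR}. Second, death near time $t$ forces an unlikely event at each of about $\log_2t$ scales around a single point (Lemma \ref{apex}). A small constant probability per scale then beats any given power of $t$. No rate is therefore needed in Lemma \ref{zero}, and this replaces \cite{DTT}.

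The proofs of Theorems \ref{lln} and \ref{clt} are complete at the end of Section \ref{sec:clt}. Section \ref{sec:tails} is a supplement, which derives the other three theorems of \cite{H} from the same lemmas and the box crossing property.

\section{Notation and Constants}

Intervals of sites are intervals of integers. We write $\eta'_t$ for the right edge modified process started from $\{0\}$, and $\tau$ for its extinction time. We write $\bar\eta_t$ for the process started from $(-\infty,0]$, and $r_t=\cR(\bar\eta_t)$. The constants $c,C\in(0,\infty)$ may change between occurrences. They may depend on the rates and on other fixed parameters, but never on $t$ or on the initial set.

\section{Graphical Construction \& Coupling at the Right Edge}

Take independent Poisson processes of marks on the time axis $\mathbb R$:
\begin{enumerate}
\item recovery marks at rate $1$ at each site;
\item \emph{critical} arrows at rate $\lambda_c$, and further arrows at rate $\lambda_i-\lambda_c$, on each directed edge;
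\item one clock of \emph{boosts} at rate $\eps$.
\end{enumerate}
Recovery marks and arrows act in the usual way, and a boost at time $s$ infects the site $\cR(\eta_{s-})+1$. For $\xi_t$, a second clock does the same on the left. Let $\cF_t$ be generated by the marks up to time $t$. Almost surely no two marks are simultaneous, and a process started in $\Sigma^\ominus$ stays there, with an edge that jumps finitely often in bounded time. The extreme sites move outwards by unit steps at rate at most $\lambda_e$. Comparison with a Poisson process thus shows that, with probability at least $1-Ce^{-ct}$,
\begin{equation}\label{poisson}
r_s\le2\lambda_et\quad\text{and}\quad\eta'_s\subset[-2\lambda_et,2\lambda_et]\qquad\text{for all }s\in[0,t].
\end{equation}

An \textbf{open path} is a right-continuous path $s\mapsto\pi_s\in\Z$ that jumps only along critical arrows and meets no recovery mark. Open paths define the critical contact process. In each of our processes, an open path that is infected at some time stays infected afterwards. A box $I\times[a,b]$ is \textbf{crossed} if some open path stays in $I$ throughout $[a,b]$.

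Call a finite nonempty set $A$ a \textbf{right end} of $B$ if $A=B\cap[\min A,\infty)$. The next coupling is the one used in \cite{T} and \cite{H}.

\begin{lemma}\label{couple}
Let $A$ be a right end of $B$. As long as it is alive, the process $\eta$ started from $A$ is a right end of the process $\eta$, or $\xi$, started from $B$. In particular the two have the same right edge. The same holds for the critical contact process.
\end{lemma}

\begin{proof}
We check that each mark preserves the relation. A recovery mark, an arrow leaving the smaller set, and a boost all have the same effect on both sets. An arrow leaving any other site of the larger set, or a left boost, can only add a site strictly to the left of the smaller set.
\end{proof}

\section{Bounding the Extinction Time}

We will now prove the estimate on which everything else rests.

\begin{lemma}\label{key}
For every $p>0$ we have $\Pb(t<\tau<\infty)=O(t^{-p})$. Moreover $\theta:=\Pb(\tau=\infty)>0$.
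\end{lemma}

\subsection{Crossing Tall Boxes}

\begin{lemma}\label{cross}
For fixed $K$, the probability that $(0,m]\times[0,Km]$ is crossed tends to $1$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $u=\lceil m/3\rceil$. Consider the left edge of the critical process started from $[u,\infty)$ and the right edge of the one started from $(-\infty,2u]$. By Lemma \ref{zero}, with probability tending to $1$, both stay within $m/10$ of their starting points up to time $Km$. By Lemma \ref{couple} and its mirror image, they are the extreme sites of the critical process started from $[u,2u]$ as long as it is alive. Up to time $Km$ that process is therefore never a single site, so it does not die, and it stays in $(0,m]$.
\end{proof}

\subsection{Showing the Edge Cannot Stall}

Durrett \cite{D} observed that an extra infected site on the right raises the expected position of the edge by at least one. This is how $\alpha\ge\eps$ is proved in \cite{H}. We will record where the gain takes place.

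Fix $t>0$. For $s\le t$ and $A\in\Sigma^\ominus$, let $Z_s(A)$ be the rightmost site reached at time $t$ by open paths from $A\times\{s\}$. Let $\hat\rho$ be a copy of $\rho$ that is independent of all the marks.

\begin{lemma}\label{gain}
For every $\eta_0\in\Sigma^\ominus$ and $W\subset\Z$,
\[
\eps\int_0^t\Pb\big(\cR(\eta_s)+1+\hat\rho_{t-s}\in W\big)\,ds\le\E\,\big|W\cap\big(Z_0(\eta_0),\cR(\eta_t)\big]\big| .
\]
\end{lemma}

\begin{proof}
To a boost at time $s\in(0,t)$, with $y=\cR(\eta_{s-})$, attach the interval
\[
I_s=\big(Z_s((-\infty,y]),\ Z_s((-\infty,y+1])\big].
\]
For $s'<s$, open paths from $\eta_{s'}\times\{s'\}$ lie in $(-\infty,y]$ at time $s$. So $I_s$ lies strictly to the right of $Z_{s'}(\eta_{s'})$. If $I_s$ is nonempty, its right endpoint is reached from the infected point $(y+1,s)$, so $\max I_s\le Z_s(\eta_s)\le\cR(\eta_t)$. Hence the intervals $I_s$ are disjoint subsets of $(Z_0(\eta_0),\cR(\eta_t)]$.

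The map $Z_s$ uses only marks after time $s$. Given the past at a boost time $s$, translation invariance shows that $w\in I_s$ has probability
\[
\Pb(y+1+\rho_{t-s}\ge w)-\Pb(y+\rho_{t-s}\ge w)=\Pb(y+1+\rho_{t-s}=w),
\]
with $y$ held fixed. Now sum over $w\in W$ and over the boosts, which arrive at rate $\eps$.
\end{proof}

\begin{lemma}\label{stall}
For each $K$ there is $m_0$ such that for all $m\ge m_0$, $x\in\Z$ and $\eta_0\in\Sigma^\ominus$,
\[
\Pb\big(\cR(\eta_s)\in(x-2m,x+2m]\text{ for all }s\in[0,Km]\big)\le\frac{12}{\eps K}.
\]
\end{lemma}

\begin{proof}
Call this probability $q$. By Lemma \ref{zero}, for large $m$ we have $\Pb(|1+\hat\rho_s|\le m)\ge1/2$ for all $s\le Km$. Apply Lemma \ref{gain} with $t=Km$ and $W=(x-3m,x+3m]$. The left side is at least $\eps Km\,q/2$, and the right side is at most $6m$.
\end{proof}

\subsection{Proof of Lemma \ref{key}}

For integers $K,m\ge1$ and $x,n\ge0$ define the events
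\begin{align*}
U_m(x,n)&=\big\{\text{the box }(x-2m,x-m]\times[n-2Km,n+2Km]\text{ is not crossed}\big\},\\
S_m(x,n)&=\big\{r_s\in(x-2m,x+2m]\text{ for all }s\in[n+Km,n+2Km]\big\}.
\end{align*}

\begin{lemma}\label{apex}
Let $K,t\ge1$ be integers and suppose that $t<\tau\le t+1$. Then there are integers $0\le n\le t$ and $0\le x\le\max_{s\le t}r_s$ such that $U_m(x,n)\cup S_m(x,n)$ occurs for every $1\le m\le t/(4K)$.
\end{lemma}

\begin{proof}
Let $s^*$ maximize $r_s-s/K$ over $[0,t]$, and set $x=r_{s^*}$ and $n=\lfloor s^*\rfloor$. Then $x\ge0$ and
\begin{equation}\label{line}
r_s\le x+(s-n)/K\qquad\text{for all }s\in[0,t].
\end{equation}
Fix $m\le t/(4K)$, and suppose that an open path $\pi$ crosses the box in $U_m(x,n)$. We claim that
\begin{equation}\label{claim}
n+2Km\le t\qquad\text{and}\qquad\pi_s\in\bar\eta_s\ \text{ for all }s\in[s^*,n+2Km].
\end{equation}
Given this, for $s\in[n+Km,n+2Km]$ we have $x-2m<\pi_s\le r_s\le x+2m$ by \eqref{line}, so $S_m(x,n)$ occurs. To prove \eqref{claim}, let $a=\max(0,n-2Km)$ and consider two cases.

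Suppose $\pi_a\ge r_a$. The difference $\pi_s-r_s$ decreases only by unit steps and is negative at $s^*$. It therefore vanishes at some $u\in[a,s^*]$. Since $u<\tau$, Lemma \ref{couple} gives $\pi_u=r_u\in\eta'_u$. From time $u$ on, $\pi$ is infected in both $\bar\eta$ and $\eta'$. In particular $n+2Km<\tau\le t+1$, and \eqref{claim} follows.

Suppose $\pi_a<r_a$. Then $n<2Km$, because otherwise \eqref{line} would give $r_a\le x-2m<\pi_a$. Hence $n+2Km<4Km\le t$. Also $a=0$ and $\pi_0<0$, so $\pi$ is infected in $\bar\eta$ from time $0$ on.
\end{proof}

We now multiply over dyadic scales, as is done with disjoint annuli in planar percolation.

\begin{proof}[Proof of Lemma \ref{key}]
Let $\beta=2^{-2p-8}$ and fix an integer $K\ge12/(\eps\beta)$. By Lemmas \ref{cross} and \ref{stall} and the Markov property, there is $m_0$ such that for all $m\ge m_0$ and all $x,n$,
\[
\Pb\big(U_m(x,n)\big)\le\beta,\qquad \Pb\big(S_m(x,n)\mid\cF_{n+Km}\big)\le\beta .
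\]
Fix $(x,n)$ and let $m$ run over the powers of $2$ in $[m_0,t/(4K)]$. There are $\ell\ge\log_2t-C$ of them. The events $U_m$ involve disjoint sets of sites, so they are independent. The events $S_m$ involve successive time intervals, so we may condition on them in order. Thus any $k$ events of the same type all occur with probability at most $\beta^k$.

If $U_m\cup S_m$ occurs at all $\ell$ scales, then one of the two types occurs at $\ell/2$ scales or more. This has probability at most
\[
2\cdot2^\ell\beta^{\ell/2}=2\cdot2^{-(p+3)\ell}\le Ct^{-p-3}.
\]
On the event \eqref{poisson} there are at most $Ct^2$ choices of $(x,n)$ in Lemma \ref{apex}. Hence $\Pb(t<\tau\le t+1)\le Ct^{-p-1}$ for integer $t\ge 1$, and summing gives the first assertion.

For large integers $h$, the box $(0,h]\times[0,h]$ is crossed with probability at least $1/2$. A union bound over the starting site gives
\begin{equation}\label{seed}
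\Pb\big(\text{an open path from }(0,0)\text{ stays in }(-h,h)\text{ up to time }h\big)\ge\frac1{2h}.
\end{equation}
Taking $p=2$, we get $\theta=\Pb(\tau>h)-\Pb(h<\tau<\infty)\ge1/(2h)-Ch^{-2}$. This is positive for large $h$.
\end{proof}

\section{Law of Large Numbers for the Right Edge}

\subsection{Break Times}\label{sec:break}

Fix $\eta_0\in\Sigma^\ominus$ and write $R_t=\cR(\eta_t)$. For an integer $n\ge0$, let $\omega_n$ be the marks after time $n$, translated so that $(R_n,n)$ becomes the origin. Then $\omega_n$ is independent of $\cF_n$ and has the law of the marks $\omega$ after time $0$. Let $\tau_n=\tau(\omega_n)$, the lifetime of the process started from the single point $(R_n,n)$. By Lemma \ref{couple},
\begin{equation}\label{follow}
R_{n+s}-R_n=\cR\big(\eta'_s(\omega_n)\big)\qquad\text{for }0\le s<\tau_n .
\end{equation}
Following Kuczek \cite{K}, call $n$ a \textbf{break time} if $\tau_n=\infty$.

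We find a break time by restarting, as Galves and Presutti do in \cite{GP}. Set $n_0=0$ and $n_{i+1}=n_i+\lceil\tau_{n_i}\rceil$, and let $T$ be the first $n_i$ with $\tau_{n_i}=\infty$. The $n_i$ are stopping times, so the successive lifetimes are independent copies of $\tau$. If $T>t$, then either the first $k$ trials all fail, or one of them fails and uses more than $t/k$ units of time. With $k=\lceil\sqrt t\,\rceil$,
\begin{equation}\label{restart}
\Pb(T>t)\le(1-\theta)^k+k\,\Pb(t/k-1<\tau<\infty),
\end{equation}
which is $O(t^{-p})$ for every $p$ by Lemma \ref{key}. The search can begin at any integer time, so there are infinitely many break times $T_0<T_1<\cdots$. For $j\ge1$ let
\[
X_j=T_j-T_{j-1},\qquad Y_j=R_{T_j}-R_{T_{j-1}},\qquad D_j=\max_{T_{j-1}\le s\le T_j}|R_s-R_{T_{j-1}}| .
\]

\begin{lemma}\label{iid}
The vectors $(X_j,Y_j,D_j)$, $j\ge1$, are independent and identically distributed. Their law does not depend on $\eta_0$ and has finite moments of all orders.
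\end{lemma}

\begin{proof}
Suppose $n$ is a break time. Then $k<n$ is a break time if and only if $\tau_k>n-k$, which is an event in $\cF_n$. Indeed, if the process started from $(R_k,k)$ is alive at time $n$, then $\{R_n\}$ is a right end of it by \eqref{follow}, and it survives by Lemma \ref{couple}.

Let $H$ be an event determined by $T_0,\dots,T_j$ and $\{R_s\}_{s\le T_j}$. By the previous paragraph, $H\cap\{T_j=n\}=H_n\cap\{\tau_n=\infty\}$ for some $H_n\in\cF_n$. Therefore
\[
\Pb(H,\ \omega_{T_j}\in\cdot\,)=\sum_n\Pb(H_n)\,\Pb(\omega\in\cdot\,,\ \tau=\infty)=\Pb(H)\,\Pb(\omega\in\cdot\mid\tau=\infty).
\]
By \eqref{follow}, $\omega_{T_j}$ determines the increments of $R$ after $T_j$, and hence every $\omega_{T_j+k}$. So $(X_{j+1},Y_{j+1},D_{j+1})$ is a function of $\omega_{T_j}$, and this function depends on neither $j$ nor $\eta_0$. This proves everything except the moment bounds.

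The event $\{T_0=0\}$ has probability $\theta$ and is independent of $(X_1,D_1)$. Restricting to it, a search begun at time $1$ gives the first bound below, and \eqref{follow} with \eqref{poisson} gives the second:
\begin{equation}\label{cycle}
\theta\,\Pb(X_1>k+1)\le\Pb(T>k),\qquad\theta\,\Pb(D_1>2\lambda_ek,\ X_1\le k)\le Ce^{-ck}.
\end{equation}
Since $|Y_1|\le D_1$, all moments are finite by \eqref{restart}.
\end{proof}

\subsection{Proof of Theorem \ref{lln}}

Define
\[
\alpha=\frac{\E Y_1}{\E X_1},\qquad V_j=Y_j-\alpha X_j,\qquad M_j=V_1+\dots+V_j,\qquad G_j=D_j+|\alpha|X_j,
\]
and let $N(t)$ be the number of $j\ge1$ with $T_j\le t$. Then $M$ is a centered random walk and $N(t)\le t$. For $t\ge T_0$,
\begin{equation}\label{approx}
\big|(R_t-\alpha t)-(R_{T_0}-\alpha T_0)-M_{N(t)}\big|\le G_{N(t)+1}.
\end{equation}
Since $\E G_1^2<\infty$, almost surely $\max_{j\le n}G_j=o(\sqrt n)$. Hence almost surely
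\begin{equation}\label{close}
\sup_{s\le t}\big|R_s-\alpha s-M_{N(s)}\big|=o(\sqrt t).
\end{equation}
The strong law for $M$ now gives $R_t/t\to\alpha$.

Lemma \ref{gain} with $\eta_0=(-\infty,0]$ and $W=\Z$ reads $\eps t\le\E(r_t-\rho_t)$. Here $\E|\rho_t|=o(t)$ by Lemma \ref{zero}. Also $r_t^+$ is dominated by a Poisson variable of mean $\lambda_et$, so $\E r_t^+/t\to\alpha^+$ by uniform integrability. Thus $\alpha\ge\eps$.

Finally, the increments $\cR(\tilde\eta_n)-\cR(\tilde\eta_{n-1})$ form a stationary sequence with integrable positive part. By the ergodic theorem, $\cR(\tilde\eta_n)/n$ converges almost surely to a limit with mean $\E\,\cR(\tilde\eta_1)$. We have shown that this limit is $\alpha$, so $\alpha=\E\,\cR(\tilde\eta_1)$. \qed

\section{Convergence to Brownian Motion}\label{sec:clt}

\begin{proof}[Proof of Theorem \ref{clt}]
By the strong law, almost surely $N(nt)/n\to t/\E X_1$ uniformly on bounded intervals. Donsker's theorem and a random change of time \cite[Section 14]{B} give
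\[
\big\{n^{-1/2}M_{N(nt)}\big\}_{t\ge0}\Rightarrow\{\sigma B_t\}_{t\ge0},\qquad\sigma^2=\frac{\E V_1^2}{\E X_1}.
\]
By \eqref{close}, the process $n^{-1/2}(R_{nt}-\alpha nt)$ has the same limit. By Lemma \ref{iid}, $\sigma$ is finite and does not depend on $\eta_0$.

With positive probability, the time interval $[0,1]$ contains no boost, no recovery mark at $R_0$ and no arrow leaving $R_0$, and in addition $\tau_1=\infty$. Then $0$ and $1$ are both break times and $R_1=R_0$. So $V_1=-\alpha\neq0$ on this event, and $\sigma>0$.
\end{proof}

\section{Stretched Exponential Bounds}\label{sec:tails}

In this section only, we use the box crossing property, as \cite{H} does. We need the following part of it.
\begin{quote}
(BC) There are $\delta,q\in(0,1)$ and $C_0$ such that, for every integer $h\ge1$, some box of height $h$ and width at most $C_0h^{1-\delta}$ is crossed with probability at least $q$.
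\end{quote}
This is \cite[Theorem 1.3]{DTT} together with the sublinear bound on the width from the same paper. The proof there is written for oriented percolation, and the authors state that it extends to the contact process. The next theorem contains Theorems 3, 4 and 5 of \cite{H}.

\begin{theorem}
Assume \textup{(BC)}. Let $\tau^A$ be the extinction time of $\xi$ or $\eta$ started from a finite set $A$. Then for all $t>0$:
\begin{enumerate}
\item[(i)] $\Pb(t<\tau^A<\infty)\le C\exp(-ct^{\delta/4})$.
\item[(ii)] $\Pb(\tau^A<\infty)\le C\exp(-c|A|^{\delta/12})$.
\item[(iii)] For fixed $\gamma\in[0,\frac12)$ and $b>0$, with $\kappa=(1-2\gamma)/4$,
\[
\Pb\big(|\cR(\tilde\eta_t)-\alpha t|>bt^{1-\gamma}\big)\le C\exp(-ct^{\kappa\delta/4}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $t$, and in (ii) $|A|$, is large. Use Lemma \ref{apex} with $K=\lfloor t^{\delta/2}\rfloor$ at the single scale $m=\lfloor t/(4K)\rfloor$. The box in $U_m$ has height at most $t$, and it contains $ct^{\delta/2}$ disjoint boxes of the same height and of width $\lceil C_0t^{1-\delta}\rceil$. So $\Pb(U_m)\le\exp(-ct^{\delta/2})$ by (BC). Let $K_0=\lceil24/\eps\rceil$. The time interval in $S_m$ contains $\lfloor K/K_0\rfloor$ successive intervals of length $K_0m$, so $\Pb(S_m)\le2^{-\lfloor K/K_0\rfloor}$ by Lemma \ref{stall}. Summing over $(x,n)$ and $t$ as before gives $\Pb(t<\tau<\infty)\le C\exp(-ct^{\delta/2})$. Then \eqref{restart} and \eqref{cycle} give
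\begin{equation}\label{stretched}
\Pb(T>t)+\Pb(G_1>t)\le C\exp(-ct^{\delta/4}).
\end{equation}

(i) Run the search of Section \ref{sec:break} along the edge of the process started from $A$, setting $R_n=0$ when that process is empty. The law of $T$ is unchanged. If the process is alive at time $T$, it survives by Lemma \ref{couple}. Hence $\{t<\tau^A<\infty\}\subset\{T>t\}$.

(ii) Let $h=\lceil|A|^{1/3}\rceil$, and choose at least $|A|/(2h)$ sites of $A$ at mutual distance at least $2h$. The translates of the event in \eqref{seed} to these sites are independent, so $\Pb(\tau^A\le h)\le\exp(-|A|/(4h^2))$. Now add (i) with $t=h$.

(iii) Let $R_t=\cR(\tilde\eta_t)$. By stationarity we may replace $R_t$ by $R_{2t}-R_t$. By \eqref{stretched}, outside an event of probability $C\exp(-ct^{\kappa\delta/4})$, we have $T_0\le t$ and $G_j\le t^\kappa$ for all $j\le2t+1$. In that case \eqref{approx} gives
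\[
|R_{2t}-R_t-\alpha t|\le2t^\kappa+2\max_{k\le2t}\Big|\sum_{j\le k}V_j\mathbf 1\{G_j\le t^\kappa\}\Big| .
\]
The summands are independent, bounded by $t^\kappa$, and have mean $O(1/t)$. By Hoeffding's inequality, the maximum exceeds $bt^{1-\gamma}/4$ with probability at most $Ct\exp(-ct^{2\kappa})$. Since $\kappa<1-\gamma$, this proves (iii).
\end{proof}

\end{document}
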